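\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On partial regularity for complex Lagrangian phase equation]{On partial regularity for complex Lagrangian phase equation and general complex elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that continuous viscosity solutions of the complex Lagrangian phase equation with critical or supercritical phase are smooth outside a closed set of measure zero, in every dimension. For quasi-plurisubharmonic solutions the same holds for every phase, and in fact for every smooth elliptic equation in the complex Hessian, without concavity or uniform ellipticity. The main tool is an Alexandrov type theorem for $m$-subharmonic supersolutions.
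\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of the complex Lagrangian phase equation
\begin{align}\label{LP}
\Phi(Hu):=\sum_{i=1}^n \arctan(\lambda_i)=\theta(z),
\end{align}
where $u$ is a real function on a domain $\Omega\subset\mathbb{C}^n$ and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of the complex Hessian $Hu=(u_{p\bar q})$.

For constant $\theta$, equation (\ref{LP}) is the local form of the deformed Hermitian-Yang-Mills equation \cite{JY,LYZ}. For functions of $\operatorname{Re}z$ alone, it reduces to the real Lagrangian phase equation, which goes back to Harvey and Lawson \cite{HL}. Yuan \cite{Y06} showed that the level sets of the operator are convex when $|\theta|\geq\frac{(n-2)\pi}{2}$, and we use his terminology.

\begin{defi}
Set $\Theta_c=\frac{(n-2)\pi}{2}$. A value $\theta\in(-\frac{n\pi}{2},\frac{n\pi}{2})$ is subcritical, critical or supercritical according as $|\theta|$ is less than, equal to or greater than $\Theta_c$.
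\end{defi}

For the real equation, interior $C^2$ estimates hold in the critical and supercritical range. See Wang and Yuan \cite{WY14} for constant phase, and Bhattacharya \cite{Bh} and Lu \cite{Lu} for variable phase. In the subcritical range there are singular solutions \cite{MS,NV,WY13}. These examples are semiconvex up to a sign, and a semiconvex solution of any phase is smooth almost everywhere, by Alexandrov's theorem and Savin's small perturbation theorem \cite{Sa}.

Neither argument extends to the complex equation. Collins, Picard and Wu \cite{CPW} solved the supercritical Dirichlet problem with smooth data and a subsolution, but there is no interior $C^2$ estimate. Indeed, adding a quadratic to the example of B\l ocki and He \cite{Bl99,He} gives the viscosity solution
\begin{align}\label{example}
u=2|z_1|(1+|z_2|^2)+a\left(|z_3|^2+\cdots+|z_n|^2\right)
\end{align}
with phase $\frac{\pi}{2}+(n-2)\arctan a$, which can be critical or supercritical. Moreover, there is no Alexandrov theorem: a continuous plurisubharmonic function need not be twice differentiable almost everywhere.

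It is therefore natural to ask how much regularity remains, for instance for the viscosity solutions of the Dirichlet problem found in \cite{DDT}. We call $u$ quasi-plurisubharmonic if locally $u+C|z|^2$ is plurisubharmonic for some $C$. Throughout, $0<\alpha<1$. Our first result is as follows.

\begin{theo}\label{thm-phase}
Let $\Omega$ be a domain in $\mathbb{C}^n$ for $n\geq 3$. Let $\theta\in C^{\alpha}(\Omega)$ with $|\theta|<\frac{n\pi}{2}$ and let $u\in C(\Omega)$ be a viscosity solution of equation (\ref{LP}). Assume one of the following.
\begin{enumerate}
\item $|\theta|\geq\Theta_c$, and the boundary of $\{|\theta|=\Theta_c\}$ in $\Omega$ has measure zero.
\item $\theta$ is arbitrary, and $u$ is quasi-plurisubharmonic.
\end{enumerate}
Then there is a relatively closed set $S\subset\Omega$ of Lebesgue measure zero such that $u\in C^{2,\alpha}_{loc}(\Omega\setminus S)$. If $\theta$ is smooth, then $u$ is smooth in $\Omega\setminus S$.
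\end{theo}

\begin{rema}
By (\ref{example}), the set $S$ may be nonempty. The condition on the boundary in (1) is automatic if $\theta$ is constant, real analytic, or everywhere supercritical. We do not remove this condition, we do not treat subcritical solutions without a one-sided bound, and we do not estimate the Hausdorff dimension of $S$.
\end{rema}

In case (2) the equation is not concave. In fact no structure of the operator is needed there, as our second result shows. Let $\mathcal{H}$ be the space of $n\times n$ Hermitian matrices, and consider
\begin{align}\label{general}
F(Hu,z)=f(z),
\end{align}
where
\begin{align}\label{elliptic}
F\in C^\infty(\mathcal{H}\times\Omega),\qquad \left(\frac{\partial F}{\partial X_{p\bar q}}\right)>0,\qquad f\in C^\alpha(\Omega).
\end{align}

\begin{theo}\label{thm-general}
Let $\Omega$ be a domain in $\mathbb{C}^n$ for $n\geq 2$, and assume (\ref{elliptic}). Let $u\in C(\Omega)$ be a quasi-plurisubharmonic viscosity solution of equation (\ref{general}). Then $u\in C^{2,\alpha}_{loc}(\Omega\setminus S)$ for a relatively closed set $S$ of Lebesgue measure zero. If $f$ is smooth, then $u$ is smooth in $\Omega\setminus S$.
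\end{theo}

\begin{rema}
The operator $F$ need not be concave, unitarily invariant, uniformly elliptic or of divergence type. Since it may depend on $z$, the theorem also applies on Hermitian manifolds, see Remark \ref{manifold}.
\end{rema}

Both theorems rest on a substitute for Alexandrov's theorem. Let $\Gamma_m\subset\mathcal{H}$ be the $m$-th G\aa rding cone, so that $\overline{\Gamma}_n$ is the cone of nonnegative matrices. A function is $m$-subharmonic if its complex Hessian lies in $\overline{\Gamma}_m$ in the weak sense. For $m\geq2$ its complex Hessian is a measure, and we write $A(x)$ for the density of the absolutely continuous part. We say that $u$ is twice differentiable at $x$ if $u-q=o(|z-x|^2)$ for a real polynomial $q$ of degree at most two.

\begin{theo}\label{thm-Alex}
Let $2\leq m\leq n$ and let $u\in C(\Omega)$ be $m$-subharmonic. Suppose that for almost every $x\in\Omega$ there are $\delta,K,r_0>0$ with the following property: if $\eta\in C^2$ touches $u$ from below at $z\in B_{r_0}(x)$, then
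\begin{align}\label{super}
H\eta(z)\notin A(x)-2\delta I+\{Y\in\overline{\Gamma}_m:\tr Y\geq K\}.
\end{align}
Then $u$ is twice differentiable almost everywhere.
\end{theo}

For $m=n$, condition (\ref{super}) follows from ellipticity alone. The critical phase requires $m=n-1$. The other values of $m$ apply to complex Hessian equations, see Remark \ref{Hessian}.

Partial regularity for non-concave uniformly elliptic equations was obtained by Armstrong, Silvestre and Smart \cite{ASS}. Mooney \cite{M} found the sharp size of the singular set for the real Monge-Amp\`ere equation. Chaudhuri and Trudinger \cite{CT} extended Alexandrov's theorem to $k$-convex functions on $\mathbb{R}^n$ with $k>\frac n2$. Almost everywhere regularity for the real $\sigma_2$ and $\sigma_k$ equations is treated by Shankar and Yuan \cite{SY} and by Fan \cite{Fan}, and we pass from twice differentiability to regularity as they do. For the complex Monge-Amp\`ere equation, smoothness is known if $u\in W^{2,p}$ with $p>n(n-1)$ \cite{BlD}, or if $u\in C^{1,\beta}$ with $\beta>1-\frac2n$ \cite{DH}. Further singular solutions are given in \cite{WW}. We are not aware of an earlier result in the generality of Theorem \ref{thm-general}.

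We now describe the proof of Theorem \ref{thm-Alex}. At almost every point, a subharmonic function has a second order expansion in $L^1$, and the expansion holds pointwise from above. The difficulty is the bound from below, since $u$ may be very negative on thin sets at all scales. We first show that, near a typical point $x$, such sets carry almost none of the Hessian measures of $u$. Using an envelope, we then touch $u$ from below, on most of a small ball, by a function whose complex Hessian lies in $A(x)-\delta I+\overline{\Gamma}_m$. This class of functions is convex whatever the equation is, so its members can be mollified. Finally, (\ref{super}) shows that the mollification at scale $s$ exceeds $u$ by at most $Ks^2$, which gives the missing bound.

The integrations by parts and the envelope follow Bedford and Taylor \cite{BT} and Berman \cite{Be}. The idea of optimizing over the radius of a mollification comes from Kiselman \cite{Ki} and from Berman and Demailly \cite{BD}.

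Section 2 contains the background material. In section 3 we estimate the density of the Hessian measures, in section 4 the contact set, and in section 5 the mollifications. The three theorems are proved in section 6.

\section{Preliminaries}

We write $B_r=B_r(0)$ and $|E|$ for the Lebesgue measure of $E$. Note that $H|z|^2=I$ and $\Delta=4\tr H$. Fix a smooth, radial, radially nonincreasing function $\rho\geq0$ with support in $\overline{B}_1$ and integral one. Set
\begin{align*}
u_s(z)=\int u(z+s\xi)\rho(\xi)\,d\xi,\qquad u_0=u.
\end{align*}

Let $\sigma_k(X)$ be the $k$-th elementary symmetric function of the eigenvalues of $X\in\mathcal{H}$, with $\sigma_0=1$. Let $\sigma_k^{p\bar q}=\partial\sigma_k/\partial X_{p\bar q}$ and
\begin{align*}
\Gamma_m=\{X\in\mathcal{H}:\sigma_1(X)>0,\dots,\sigma_m(X)>0\}.
\end{align*}
We always assume $2\leq m\leq n$. The closure $\overline{\Gamma}_m$ is given by the corresponding weak inequalities. It is a convex cone containing the nonnegative matrices, and $\sigma_m=0$ on its boundary.

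\begin{lemm}\label{algebra}
Let $X\in\overline{\Gamma}_m$ and $1\leq k\leq m$. Then
\begin{enumerate}
\item $(\sigma_k^{p\bar q}(X))\geq0$, and its trace is $(n-k+1)\sigma_{k-1}(X)$.
\item $\sigma_k(X+Y)\geq\sigma_k(X)\geq0$ for all $Y\in\overline{\Gamma}_m$.
\item $|X|\leq\tr X$.
\item $|\sigma_k(X+Y)|\leq C(n,M)\sum_{l=0}^k\sigma_l(X)$ for all $Y\in\mathcal{H}$ with $|Y|\leq M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Statements (1) and (2) are standard, see \cite{Bl05,CNS}. Statement (3) follows from $|X|^2=\sigma_1^2-2\sigma_2$. By (2), the polynomial $Y\mapsto\sigma_k(X+Y)$ takes values between $0$ and
\begin{align*}
\sigma_k(X+I)=\sum_{l=0}^k\binom{n-l}{k-l}\sigma_l(X)
\end{align*}
on $\{0\leq Y\leq I\}$. This set has nonempty interior, so (4) follows from the equivalence of norms on polynomials of degree at most $k$.
\end{proof}

The cone $\overline{\Gamma}_m$ is an intersection of half spaces $\{\tr(aX)\geq0\}$ with $a$ positive definite. A continuous function $u$ is $m$-subharmonic if $\tr(aHu)\geq0$ for all these $a$. The distribution and viscosity meanings of these linear inequalities agree. Hence $u$ is $m$-subharmonic if and only if $H\eta\in\overline{\Gamma}_m$ wherever $\eta\in C^2$ touches $u$ from above. The property is local. It is preserved by sums, maxima, mollification and locally uniform limits.

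The matrix $\sigma_k^{p\bar q}(Hv)$ is divergence free in both indices. Thus for smooth $v,w$ and $\zeta\in C_c^\infty$, we have
\begin{align}\label{parts}
\int\zeta\big(\sigma_k(Hv)-\sigma_k(Hw)\big)=\int_0^1\!\!\int(v-w)\sum_{p,q}\sigma_k^{p\bar q}\big(tHv+(1-t)Hw\big)\zeta_{p\bar q}\,dz\,dt.
\end{align}
If $w$ is smooth and $V-w$ is a $C^{1,1}$ function with compact support, then mollifying $V-w$ and taking $\zeta=1$ near its support gives
\begin{align}\label{mass}
\int\big(\sigma_k(HV)-\sigma_k(Hw)\big)=0.
\end{align}

We next describe $u$ near a typical point.

\begin{lemm}\label{expansion}
Let $u\in C(\Omega)$ be $m$-subharmonic. For almost every $x\in\Omega$, we have $A=A(x)\in\overline{\Gamma}_m$, and there is a polynomial $q_x$ of degree at most two, with $q_x(x)=u(x)$ and $Hq_x=A$, such that the following holds. Set
\begin{align*}
Q(z)=\sum_{p,q}A_{p\bar q}z_p\bar z_q,\qquad u^r(z)=\frac{(u-q_x)(x+rz)}{r^2}+Q(z).
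\end{align*}
Then for every $R>0$, as $r\to0$,
\begin{enumerate}
\item $u^r\to Q$ in $L^1(B_R)$.
\item The total variation of $Hu^r-A\,dz$ on $B_R$ tends to zero.
\item $\sup_{B_R}(u^r-Q)\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use the following theorem of Calder\'on and Zygmund \cite{CZ}, see also \cite{ABC}. If $\Delta u$ is a Radon measure, then for almost every $x$ there is a polynomial $q_x$ of degree at most two such that the average of $|u-q_x|$ over $B_r(x)$ is $o(r^2)$. This gives (1), and $q_x(x)=u(x)$ by continuity.

By Lemma \ref{algebra} (3), $Hu$ is a matrix valued Radon measure. For almost every $x$, the total variation of $Hu-A(x)\,dz$ on $B_r(x)$ is $o(r^{2n})$. Comparing with (1) in the sense of distributions, we obtain $Hq_x=A$, and (2) follows. Moreover $A=\lim_{s\to0}Hu_s(x)\in\overline{\Gamma}_m$.

Finally, $u^r$ is subharmonic, so $u^r\leq(u^r)_\epsilon$. By (1), the right side tends to $Q_\epsilon=Q+O(\epsilon^2)$ locally uniformly. Since $\epsilon$ is arbitrary and $u^r(0)=0$, this proves (3).
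\end{proof}

The function $u^r$ is $m$-subharmonic, and
\begin{align}\label{scaling}
H(u^r)_{s/r}(z)=Hu_s(x+rz).
\end{align}

The operator $\Phi(X)=\tr\arctan X$ is real analytic on $\mathcal{H}$, with derivative $(I+X^2)^{-1}>0$. The next lemma is taken from \cite{WY14,Y06}, see also Lemma 2.2 in \cite{Lu}. It is stated there for eigenvalues, and a symmetric convex set of eigenvalues defines a convex set of Hermitian matrices.

\begin{lemm}\label{Yuan}
For $n\geq3$, the set $\Sigma=\{X\in\mathcal{H}:\Phi(X)\geq\Theta_c\}$ is convex and is contained in $\overline{\Gamma}_{n-1}$.
\end{lemm}

Recall that $u\in C(\Omega)$ is a viscosity solution of (\ref{general}) if $F(H\eta,z)\geq f(z)$ whenever $\eta\in C^2$ touches $u$ from above at $z$, and $F(H\eta,z)\leq f(z)$ whenever $\eta$ touches $u$ from below at $z$.

\begin{lemm}\label{Savin}
Assume (\ref{elliptic}). If a viscosity solution $u$ of (\ref{general}) is twice differentiable at $x$, then $u$ is $C^{2,\alpha}$ near $x$. If $f$ is smooth, then $u$ is smooth near $x$.
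\end{lemm}

\begin{proof}
We use Savin's theorem \cite{Sa} in the inhomogeneous form given by Fan \cite{Fan}. Let $G(M,z)$ be a $C^1$ elliptic operator on real symmetric matrices which is uniformly elliptic on a neighborhood $\mathcal{U}$ of $M=0$, with $G(0,z)=0$. There is $\epsilon>0$, depending only on $n,\alpha,\mathcal{U}$, the ellipticity constants and the modulus of continuity of $D_MG$ on $\mathcal{U}\times B_1$, with the following property. If $v$ is a viscosity solution of $G(D^2v,z)=g$ in $B_1$ and
\begin{align*}
\|v\|_{L^\infty(B_1)}\leq\epsilon,\qquad\|g\|_{C^\alpha(B_1)}\leq\epsilon,\qquad\sup_{M\in\mathcal{U}}[G(M,\cdot)]_{C^\alpha(B_1)}\leq\epsilon,
\end{align*}
then $v\in C^{2,\alpha}(B_{1/2})$.

Let $q$ be the Taylor polynomial of $u$ at $x$ and let $A=Hq$. The two viscosity inequalities give $F(A,x)=f(x)$. For small $r$, the theorem applies to $v(z)=r^{-2}(u-q)(x+rz)$ with
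\begin{align*}
G(D^2v,z)&=F(A+Hv,x+rz)-F(A,x+rz),\\
g(z)&=f(x+rz)-F(A,x+rz).
\end{align*}
Higher regularity follows from Schauder estimates.
\end{proof}

\section{Density estimate}

In this section, we bound the densities of the Hessian measures of $u$ by $\sigma_k(A)$. No equation is used. We will apply Scheff\'e's lemma in the following form: if $g_j\geq0$, $g_j\to g$ in measure and $\limsup\int g_j\leq\int g<\infty$, then $g_j\to g$ in $L^1$.

\begin{lemm}\label{convergence}
Let $Q$ be a quadratic polynomial with $HQ=A\in\overline{\Gamma}_m$. Let $v_j$ be smooth, $m$-subharmonic and uniformly bounded in $B_4$. Suppose that $v_j\to Q$ and $Hv_j\to A$ in measure. Then $\sigma_k(Hv_j)\to\sigma_k(A)$ in $L^1_{loc}(B_4)$ for $0\leq k\leq m$.
\end{lemm}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. Let $0\leq\zeta\in C_c^\infty(B_4)$. The matrices $tHv_j+(1-t)A$ lie in $\overline{\Gamma}_m$. By (\ref{parts}) and Lemma \ref{algebra} (1) and (4), we have
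\begin{align*}
\left|\int\zeta\big(\sigma_k(Hv_j)-\sigma_k(A)\big)\right|\leq C\sum_{l=0}^{k-1}\int_{\operatorname{supp}\zeta}|v_j-Q|\,\sigma_l(Hv_j).
\end{align*}
By the induction hypothesis, each $\sigma_l(Hv_j)$ on the right converges in $L^1(\operatorname{supp}\zeta)$. The factor $|v_j-Q|$ is uniformly bounded and tends to zero in measure. Hence the right side tends to zero. Scheff\'e's lemma applied to $\zeta\sigma_k(Hv_j)$ completes the induction.
\end{proof}

Now let $u\in C(\Omega)$ be $m$-subharmonic. Taking $v=u_s$ and $w=0$ in (\ref{parts}), we see by induction on $k$ that $\sigma_k(Hu_s)$ is bounded in $L^1_{loc}(\Omega)$ as $s\to0$. We fix a sequence $s_i\to0$ and Radon measures $\mu_k\geq0$ such that
\begin{align}\label{mu}
\sigma_k(Hu_{s_i})\,dz\rightharpoonup\mu_k,\qquad 0\leq k\leq m.
\end{align}

Lemma \ref{convergence} does not apply directly to $u^r$, which need not be bounded below uniformly in $r$. We therefore truncate.

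\begin{lemm}\label{density}
For almost every $x\in\Omega$ and $0\leq k\leq m$, we have
\begin{align*}
\lim_{r\to0}\frac{\mu_k(\overline{B}_r(x))}{|B_r|}\leq\sigma_k(A(x)).
\end{align*}
\end{lemm}

\begin{proof}
Let $f_k$ be the density of the absolutely continuous part of $\mu_k$. The limit above equals $f_k(x)$ for almost every $x$. So it suffices to show $f_k(x)\leq\sigma_k(A)$ when $x$ is as in Lemma \ref{expansion} and is a Lebesgue point of $f_k$.

Let $r_j\to0$ and set
\begin{align*}
h_j=\max\{u^{r_j},Q-1\},\qquad U_j=\{z\in B_5:u^{r_j}>Q-1\}.
\end{align*}
By Lemma \ref{expansion}, the $m$-subharmonic functions $h_j$ are uniformly bounded in $B_5$ and tend to $Q$ in $L^1(B_5)$. The sets $U_j$ are open and $|B_5\setminus U_j|\to0$.

Fix $j$. Near any compact subset of $U_j$, we have $(h_j)_{s_i/r_j}=(u^{r_j})_{s_i/r_j}$ for all large $i$. Thus by (\ref{scaling}) and (\ref{mu}), we can choose $i$ so large that $s_i/r_j<1/j$ and $v_j=(h_j)_{s_i/r_j}$ has the following two properties. First, $Hv_j=H(u^{r_j})_{s_i/r_j}$ on $U_j\cap B_4$ outside a set of measure $1/j$. Second,
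\begin{align*}
\int_{B_1}\sigma_k(Hv_j)&\geq r_j^{-2n}\mu_k\big(x+r_j(U_j\cap B_1)\big)-\frac1j\\
&\geq\int_{U_j\cap B_1}f_k(x+r_jz)\,dz-\frac1j.
\end{align*}
The last expression tends to $f_k(x)|B_1|$.

On the other hand, the $v_j$ are uniformly bounded and tend to $Q$ in $L^1(B_4)$. By the first property and Lemma \ref{expansion} (2), $Hv_j\to A$ in measure on $B_4$. By Lemma \ref{convergence}, we have $\int_{B_1}\sigma_k(Hv_j)\to\sigma_k(A)|B_1|$. Hence $f_k(x)\leq\sigma_k(A)$.
\end{proof}

\section{Contact set estimate}

We begin with the envelope of a smooth obstacle. The argument is of the type used in \cite{BT,Be}, and we include it for completeness.

\begin{lemm}\label{envelope}
Let $w,\underline{w}\in C^\infty(\overline{B}_4)$. Suppose that $\underline{w}$ is $m$-subharmonic, $\underline{w}\leq w$, and $\underline{w}=w$ outside $B_2$. Set
\begin{align*}
V=\sup\{h\in C(B_4):h\text{ is $m$-subharmonic and }h\leq w\}.
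\end{align*}
Then $V$ is $m$-subharmonic and of class $C^{1,1}$, and
\begin{align}\label{orthogonal}
\int_{\{V<w\}}\sigma_m(Hw)=0.
\end{align}
\end{lemm}

\begin{proof}
We have $\underline{w}\leq V\leq w$, so $V=w$ outside $B_2$. Suppose that $h$ is continuous and $m$-subharmonic in $B_3$ only, with $h\leq w$. Then $\max\{h,\underline{w}\}$ equals $\underline{w}$ in $B_3\setminus B_2$, so it extends by $\underline{w}$ to a competitor in $B_4$. Hence $h\leq V$ in $B_3$.

Let $|\xi|<1$, and let $C$ denote constants depending on $w$. Apply this observation to $h(\cdot+\xi)-C|\xi|$, where $h$ is any competitor. We obtain
\begin{align*}
V(z+\xi)\leq V(z)+C|\xi|,\qquad z\in B_3.
\end{align*}
Thus $V$ is continuous. On compact sets it is then a uniform limit of finite maxima of competitors, so it is $m$-subharmonic.

Next apply the observation to $\frac12\big(V(\cdot+\xi)+V(\cdot-\xi)\big)-C|\xi|^2$. We obtain
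\begin{align*}
V(z+\xi)+V(z-\xi)-2V(z)\leq 2C|\xi|^2,\qquad z\in B_3.
\end{align*}
Together with $\Delta V\geq0$, this gives $V\in C^{1,1}$.

Almost everywhere on $\{V=w\}$, we have $HV=Hw$. Let $y$ be a point of $\{V<w\}$ where $V$ is twice differentiable, with Taylor polynomial $q$. Then $Hq\in\overline{\Gamma}_m$. Suppose that $Hq\in\Gamma_m$. For small $\epsilon>0$, the function
\begin{align*}
\tilde q=q-\epsilon|z-y|^2+\frac{\epsilon\tau^2}{2}
\end{align*}
is $m$-subharmonic. For small $\tau>0$, we have $\tilde q<w$ in $B_\tau(y)$ and $\tilde q<V$ near $\partial B_\tau(y)$. Replacing $V$ by $\max\{V,\tilde q\}$ in $B_\tau(y)$ gives a competitor larger than $V$ at $y$, a contradiction. Hence $\sigma_m(HV)=0$ almost everywhere on $\{V<w\}$. Now (\ref{orthogonal}) follows from (\ref{mass}).
\end{proof}

The next lemma says that we may remove almost all of $A(x)$ from the complex Hessian of $u$ and still touch the result from below by an $m$-subharmonic function. Again no equation is used.

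\begin{lemm}\label{contact}
Let $u\in C(\Omega)$ be $m$-subharmonic, and let $x$ be a point where Lemma \ref{expansion} and Lemma \ref{density} hold. Let $0<\delta\leq1$ and $\epsilon>0$. Then for all sufficiently small $r$, there is an $m$-subharmonic function $V\in C(B_1)$ such that
\begin{align*}
V\leq u^r-Q+\delta|z|^2\quad\text{in }B_1,
\end{align*}
with equality outside a set of measure at most $\epsilon$.
\end{lemm}

\begin{proof}
Let $L=|A|+4$. Choose a smooth convex function $g$ on $\mathbb{R}$ with $g(t)=\delta t$ for $t\leq1$ and $g(t)=L(t-2)$ for $t\geq4$. Set $\psi=g(|z|^2)$. Then $H\psi\geq\delta I$, so $\sigma_m(H\psi)\geq\delta^m$. Moreover $\psi\geq L(|z|^2-2)$, with equality outside $B_2$.

For $s_i<r$, define on $\overline{B}_4$
\begin{align*}
v_{r,i}=(u^r)_{s_i/r},\qquad w_{r,i}=v_{r,i}-Q+\psi.
\end{align*}
We claim that for every sufficiently small $r$, there are infinitely many $i$ with
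\begin{align}\label{claim}
\int_{B_4}|\sigma_m(Hw_{r,i})-\sigma_m(H\psi)|\leq\epsilon\delta^m.
\end{align}

Suppose not. Then there are $r_j\to0$ such that, for each $j$, (\ref{claim}) fails for all large $i$. By (\ref{scaling}) and (\ref{mu}), we can choose such an index $i_j$ for which $v_j=v_{r_j,i_j}$ satisfies
\begin{align*}
\int_{B_4}\sigma_k(Hv_j)\leq r_j^{-2n}\mu_k(\overline{B}_{4r_j}(x))+\frac1j,\qquad0\leq k\leq m.
\end{align*}
By Lemma \ref{density}, the upper limit of the left side is at most $\sigma_k(A)|B_4|$. By Lemma \ref{expansion} (2), $Hv_j\to A$ in $L^1(B_4)$. Scheff\'e's lemma shows that $\sigma_k(Hv_j)$ converges in $L^1(B_4)$ for each $k\leq m$. By Lemma \ref{algebra} (4), the functions
\begin{align*}
\sigma_m(Hw_{r_j,i_j})=\sigma_m(Hv_j-A+H\psi)
\end{align*}
are therefore uniformly integrable. They tend to $\sigma_m(H\psi)$ in measure, hence in $L^1(B_4)$. This contradiction proves the claim.

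Fix such an $r$, and let $i$ run through indices satisfying (\ref{claim}). Since $LI\geq A$, the function $v_{r,i}-Q+L(|z|^2-2)$ is $m$-subharmonic. With this function as $\underline{w}$, Lemma \ref{envelope} applies to $w_{r,i}$. Let $V_i$ be the envelope. By (\ref{orthogonal}) and (\ref{claim}), we have
\begin{align*}
\delta^m|\{V_i<w_{r,i}\}|\leq\int_{\{V_i<w_{r,i}\}}\big(\sigma_m(H\psi)-\sigma_m(Hw_{r,i})\big)\leq\epsilon\delta^m.
\end{align*}

Since $u$ is continuous, $w_{r,i}\to w=u^r-Q+\psi$ uniformly. By the definition of the envelope,
\begin{align*}
\sup|V_i-V_{i'}|\leq\sup|w_{r,i}-w_{r,i'}|.
\end{align*}
So $V_i$ converges uniformly to a continuous $m$-subharmonic function $V\leq w$. Each point of $\{V<w\}$ lies in $\{V_i<w_{r,i}\}$ for all large $i$. By Fatou's lemma, $|\{V<w\}|\leq\epsilon$. Since $\psi=\delta|z|^2$ in $B_1$, the lemma follows.
\end{proof}

\section{Lower bound}

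The function $V$ in Lemma \ref{contact} is only continuous. We now use the supersolution condition to replace it by smooth functions.

\begin{lemm}\label{lower}
Let $V,w\in C(B_1)$, where $V$ is $m$-subharmonic and $V\leq w$. Let $\delta,K>0$. Suppose that whenever $\eta\in C^2$ touches $w$ from below at a point of $B_1$ where $H\eta+\delta I\in\overline{\Gamma}_m$, we have $\tr(H\eta+\delta I)<K$ at that point. Then there is $s_0>0$ such that
\begin{align*}
V_s\leq w+Ks^2\quad\text{in }B_{1/2},\qquad0\leq s\leq s_0.
\end{align*}
\end{lemm}

\begin{proof}
We first show that for $s>0$,
\begin{align}\label{ds}
\partial_sV_s\leq2s\tr HV_s.
\end{align}
Write $\rho=\rho(|\xi|)$ and set $\tilde\rho(\xi)=\int_{|\xi|}^\infty t\rho(t)\,dt$. Then $\nabla\tilde\rho=-\xi\rho$. Since $\rho$ is nonincreasing and supported in $\overline{B}_1$, we have $0\leq\tilde\rho\leq\frac12\rho$. If $V$ is smooth, then $\Delta V\geq0$ gives
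\begin{align*}
\partial_sV_s(z)=\int\nabla V(z+s\xi)\cdot\xi\rho\,d\xi=s\int\Delta V(z+s\xi)\tilde\rho\,d\xi\leq\frac s2\Delta V_s(z).
\end{align*}
This is (\ref{ds}), and the general case follows by approximation.

By continuity, choose $s_0<\frac18$ such that $V_s-V\leq\frac{\delta}{16}$ on $\overline{B}_{3/4}$ for $s\leq s_0$. Fix $y\in B_{1/2}$ and consider
\begin{align*}
\Psi(z,s)=V_s(z)-w(z)-\delta|z-y|^2-Ks^2
\end{align*}
on $\overline{B}_{3/4}\times[0,s_0]$. We have $\Psi\leq0$ when $s=0$. We also have $\Psi\leq0$ when $|z|=\frac34$, since then $|z-y|\geq\frac14$.

Suppose that $\Psi$ has a positive maximum at $(z_1,s_1)$. Then $z_1\in B_{3/4}$ and $0<s_1\leq s_0$. Up to a constant, $\eta=V_{s_1}-\delta|z-y|^2$ touches $w$ from below at $z_1$, and $H\eta+\delta I=HV_{s_1}\in\overline{\Gamma}_m$. By assumption,
\begin{align*}
\tr HV_{s_1}(z_1)<K.
\end{align*}
On the other hand, $\partial_s\Psi(z_1,s_1)\geq0$, also in the case $s_1=s_0$. Together with (\ref{ds}), this gives
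\begin{align*}
2Ks_1\leq\partial_sV_s(z_1)\big|_{s=s_1}\leq2s_1\tr HV_{s_1}(z_1)<2Ks_1,
\end{align*}
a contradiction. Thus $\Psi\leq0$, and we conclude by taking $z=y$.
\end{proof}

\section{Proof of Theorem \ref{thm-phase}, Theorem \ref{thm-general} and Theorem \ref{thm-Alex}}

\textit{Proof of Theorem \ref{thm-Alex}:}

\begin{proof}
Let $N$ be the set of points where $u$ is not twice differentiable. Let $x$ be a point where Lemma \ref{expansion}, Lemma \ref{density} and the hypothesis of the theorem hold. Condition (\ref{super}) persists when $\delta$ is decreased, so we may assume $\delta\leq1$.

Let $\epsilon>0$. For small $r<r_0$, let $V$ be given by Lemma \ref{contact} and set
\begin{align*}
w(z)=u^r(z)-Q(z)+\delta|z|^2=\frac{(u-q_x)(x+rz)}{r^2}+\delta|z|^2.
\end{align*}
If $\eta$ touches $w$ from below at $z\in B_1$, then $u$ is touched from below at $x+rz$ by a function with complex Hessian
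\begin{align*}
A(x)-2\delta I+\big(H\eta(z)+\delta I\big).
\end{align*}
By (\ref{super}), Lemma \ref{lower} applies. Thus $V_s\leq w+Ks^2$ in $B_{1/2}$ for all small $s$.

Let $E=\{V=w\}\cap B_{1/2}$. Let $y\in E$ be a density point of $E$ at which Lemma \ref{expansion} holds for both $V$ and $u^r$. Almost every point of $E$ is of this kind. We show that $w$ is twice differentiable at $y$.

Let $q$ and $q'$ be the $L^1$ Taylor polynomials of $w$ and $V$ at $y$. Since $V=w$ on $E$, the polynomials $t^{-2}(q-q')(y+tz)$ tend to zero in measure on $B_1$ as $t\to0$. Hence $q=q'$. Lemma \ref{expansion} (3), applied to $u^r$ at $y$, gives
\begin{align*}
w\leq q+o(t^2)\quad\text{in }B_t(y).
\end{align*}

For the opposite inequality, fix $0<\gamma<1$ and take $s=\gamma t$. By Lemma \ref{expansion} (1) for $V$, we have $|(V-q)_s|=o(t^2)$ uniformly in $B_t(y)$. Since $Hq\in\overline{\Gamma}_m$, we have $q_s\geq q$. Therefore, in $B_t(y)$,
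\begin{align*}
w\geq V_s-Ks^2\geq q-o(t^2)-K\gamma^2t^2.
\end{align*}
As $\gamma$ is arbitrary, $w$ is twice differentiable at $y$.

Scaling back, the outer measure of $N\cap B_{r/2}(x)$ is at most $\epsilon r^{2n}$ for all small $r$. So $N$ has outer density zero at almost every point of $\Omega$. By the Lebesgue density theorem, $|N|=0$.
\end{proof}

We now apply this to equations.

\begin{lemm}\label{criterion}
Assume (\ref{elliptic}), and let $2\leq m\leq n$. Suppose that for each $(X,x)$ with $F(X,x)\geq f(x)$ there are $\delta,K,r_0>0$ such that
\begin{align}\label{strict}
F(X-2\delta I+Y,z)>f(z)\quad\text{for }Y\in\overline{\Gamma}_m,\ \tr Y\geq K,\ z\in B_{r_0}(x).
\end{align}
Let $u\in C(\Omega)$ be a viscosity solution of (\ref{general}) such that locally $u+C|z|^2$ is $m$-subharmonic for some $C$. Then $u$ is $C^{2,\alpha}$ in an open set of full measure, and is smooth there if $f$ is smooth.
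\end{lemm}

\begin{proof}
The statement is local. Replacing $u$ by $u+C|z|^2$ and $F(X,z)$ by $F(X-CI,z)$, we may assume that $u$ is $m$-subharmonic.

Let $x$ be as in Lemma \ref{expansion}. By part (3) of that lemma, $q_x+\epsilon|z-x|^2$ touches $u$ from above at $x$ for every $\epsilon>0$. Hence $F(A(x),x)\geq f(x)$. Since $u$ is a supersolution, (\ref{strict}) with $X=A(x)$ implies (\ref{super}). The conclusion follows from Theorem \ref{thm-Alex} and Lemma \ref{Savin}.
\end{proof}

\textit{Proof of Theorem \ref{thm-general}:}

\begin{proof}
We verify (\ref{strict}) with $m=n$. Let $F(X,x)\geq f(x)$. By (\ref{elliptic}), we have $F(X+\xi\xi^*,x)>f(x)$ for every unit vector $\xi\in\mathbb{C}^n$. By compactness of the unit sphere, there are $\delta,r_0>0$ such that
\begin{align*}
F(X-2\delta I+\xi\xi^*,z)>f(z),\qquad|\xi|=1,\quad z\in B_{r_0}(x).
\end{align*}
If $Y\geq0$ and $\tr Y\geq n$, then $Y\geq\xi\xi^*$, where $\xi$ is a unit eigenvector for the largest eigenvalue of $Y$. So (\ref{strict}) holds with $K=n$, and Lemma \ref{criterion} applies.
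\end{proof}

\textit{Proof of Theorem \ref{thm-phase}:}

\begin{proof}
Case (2) is contained in Theorem \ref{thm-general}. In case (1), $\theta$ does not vanish, so after replacing $u$ by $-u$ we may assume $\theta\geq\Theta_c$. Up to a set of measure zero, $\Omega$ is the union of the open set $\{\theta>\Theta_c\}$ and the interior of $\{\theta=\Theta_c\}$. We treat these two sets separately.

On a ball where $\theta\geq\Theta_c+\gamma$ with $\gamma>0$, the smallest eigenvalue of the complex Hessian of any upper test function satisfies
\begin{align*}
\arctan\lambda_{\min}\geq\theta-\frac{(n-1)\pi}{2}\geq-\frac\pi2+\gamma.
\end{align*}
Thus $u$ is quasi-plurisubharmonic in $\{\theta>\Theta_c\}$, and Theorem \ref{thm-general} applies.

It remains to consider $\theta\equiv\Theta_c$. By Lemma \ref{Yuan}, $u$ is $(n-1)$-subharmonic. We verify (\ref{strict}) with $m=n-1$. We first show that
\begin{align}\label{recession}
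\Sigma+\overline{\Gamma}_{n-1}\subset\Sigma.
\end{align}
Let $Y\in\Gamma_{n-1}$ have eigenvalues $y_1\geq\cdots\geq y_n$. Then $y_{n-1}>0$. If $y_n\geq0$, then $\lim_{t\to\infty}\Phi(tY)\geq\frac{(n-1)\pi}{2}$. If $y_n<0$, then $\sum_iy_i^{-1}=\sigma_{n-1}(Y)/\sigma_n(Y)<0$ and
\begin{align*}
\Phi(tY)=\Theta_c-\frac1t\sum_i\frac1{y_i}+O(t^{-3}).
\end{align*}
In both cases $tY\in\Sigma$ for all large $t$. For $X\in\Sigma$, convexity gives $(1-\frac1t)X+Y\in\Sigma$. Letting $t\to\infty$ and using that $\Sigma$ is closed, we obtain (\ref{recession}).

Now fix $X\in\Sigma$, and let $T=\{Y\in\overline{\Gamma}_{n-1}:\tr Y=1\}$, which is compact. For $Y\in T$, the function $t\mapsto\Phi(X+tY)$ is real analytic. By (\ref{recession}), it is at least $\Theta_c$ for $t\geq0$. It is less than $\Theta_c$ for very negative $t$, because matrices in $\Sigma$ have nonnegative trace. So it is not constant, and it exceeds $\Theta_c$ for some $t>0$.

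By compactness of $T$, there are $\delta,K>0$ such that for each $Y\in T$ we have $X-3\delta I+tY\in\Sigma$ for some $t\leq K$. By (\ref{recession}), the same holds for all $t\geq K$. Hence
\begin{align*}
\Phi(X-2\delta I+Y)>\Theta_c\quad\text{for }Y\in\overline{\Gamma}_{n-1},\ \tr Y\geq K.
\end{align*}
This is (\ref{strict}), and Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{rema}\label{manifold}
Let $\omega$ be a smooth Hermitian metric on a complex manifold and let $\chi$ be a smooth real $(1,1)$-form. In a chart, the phase of $\chi+\sqrt{-1}\partial\bar\partial u$ with respect to $\omega$ is
\begin{align*}
F(Hu,z)=\Phi\big(\omega^{-1/2}(\chi+Hu)\omega^{-1/2}\big),
\end{align*}
which satisfies (\ref{elliptic}). By Theorem \ref{thm-general}, continuous quasi-plurisubharmonic viscosity solutions of the deformed Hermitian-Yang-Mills equation are smooth outside a closed null set, for every phase and in every dimension. If the phase is greater than $\Theta_c$, every continuous viscosity solution is quasi-plurisubharmonic, as in the proof above.
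\end{rema}

\begin{rema}\label{Hessian}
Lemma \ref{criterion} also gives partial regularity for continuous $m$-subharmonic viscosity solutions of $\sigma_m(Hu)=g$, where $2\leq m\leq n$ and $g$ is smooth and positive. Let $F(X,z)$ be the unique $t$ with $X-tI\in\Gamma_m$ and $\sigma_m(X-tI)=g(z)$. The equation becomes $F(Hu,z)=0$, and (\ref{elliptic}) holds by the implicit function theorem. If $F(X,x)\geq0$, choose $\delta>0$ with $X-3\delta I\in\Gamma_m$. For $Y\in\overline{\Gamma}_m$, Lemma \ref{algebra} gives
\begin{align*}
\sigma_m(X-2\delta I+Y)\geq\sigma_m(Y+\delta I)\geq\delta^{m-1}\tr Y,
\end{align*}
which implies (\ref{strict}).
\end{rema}

\begin{thebibliography}{99}

\bibitem{ABC} G. Alberti, S. Bianchini and G. Crippa, \emph{On the $L^p$-differentiability of certain classes of functions}, Rev. Mat. Iberoam. 30 (2014).

\bibitem{ASS} S. Armstrong, L. Silvestre and C. Smart, \emph{Partial regularity of solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl. Math. 65 (2012).

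\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976).

\bibitem{Be} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009).

\bibitem{BD} R. Berman and J.-P. Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, Progr. Math. 296, Birkh\"auser, 2012.

\bibitem{Bh} A. Bhattacharya, \emph{Hessian estimates for Lagrangian mean curvature equation}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{Bl99} Z. B\l ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. 222, Amer. Math. Soc., 1999.

\bibitem{Bl05} Z. B\l ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier 55 (2005).

\bibitem{BlD} Z. B\l ocki and S. Dinew, \emph{A local regularity of the complex Monge-Amp\`ere equation}, Math. Ann. 351 (2011).

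\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985).

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961).

\bibitem{CT} N. Chaudhuri and N. S. Trudinger, \emph{An Alexsandrov type theorem for $k$-convex functions}, Bull. Austral. Math. Soc. 71 (2005).

\bibitem{CPW} T. Collins, S. Picard and X. Wu, \emph{Concavity of the Lagrangian phase operator and applications}, Calc. Var. Partial Differential Equations 56 (2017).

\bibitem{DH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation}, arXiv:2611.41865.

\bibitem{DDT} S. Dinew, H.-S. Do and T. D. T\^o, \emph{A viscosity approach to the Dirichlet problem for degenerate complex Hessian-type equations}, Anal. PDE 12 (2019).

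\bibitem{Fan} Z. Fan, \emph{A generalization of Savin's small perturbation theorem for fully nonlinear elliptic equations and applications}, arXiv:2509.01138.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).

\bibitem{He} W. He, \emph{On the regularity of the complex Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. 369 (2017).

\bibitem{Ki} C. O. Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994).

\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, Adv. Theor. Math. Phys. 4 (2000).

\bibitem{Lu} S. Lu, \emph{On the Dirichlet problem for Lagrangian phase equation with critical and supercritical phase}, arXiv preprint, 2022.

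\bibitem{M} C. Mooney, \emph{Partial regularity for singular solutions to the Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 68 (2015).

\bibitem{MS} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024).

\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{SY} R. Shankar and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension four}, Ann. of Math. 201 (2025).

\bibitem{WY13} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013).

\bibitem{WY14} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. 136 (2014).

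\bibitem{WW} J. Wang and W. Wang, \emph{Singular solutions to the complex Monge-Amp\`ere equation II}, arXiv:2610.28606.

\bibitem{Y06} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006).

\end{thebibliography}

\end{document}
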